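\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\vB}{{\mathcal B}}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
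\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Kramers-Fokker-Planck equation]{Sharp large time asymptotics for the Kramers-Fokker-Planck equation with decreasing potentials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For potentials decreasing like $|x|^{-\rho}$, with any $\rho>0$ and in any dimension, we show that the Kramers-Fokker-Planck semigroup behaves at large times like the Maxwellian times the heat factor $(4\pi t)^{-n/2}$. We compute the first correction and deduce the optimal remainder. In dimension one the leading term is valid for every $C^1$ potential tending to zero. In higher dimensions this remains true if the force is bounded, and is false without a condition on the force.
\end{abstract}

\maketitle

\section{Introduction}

The Kramers-Fokker-Planck (KFP) equation governs the phase space density of a particle subject to friction, thermal noise and a force $-\na V$ (\cite{kr,risken}). In normalized form it reads $\p_tu+Pu=0$, where
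\be\label{P}
P=-\Delta_v+\f14|v|^2-\f n2+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad (x,v)\in\bR^n\times\bR^n,
\ee
and $V$ is real and of class $C^1$. The square root of the Maxwellian,
\[
\gm(x,v)=(2\pi)^{-\f n4}e^{-\f12(\f{|v|^2}2+V(x))},
\]
is a stationary solution. For confining potentials it is square integrable and attracts all solutions; see \cite{hln,herau} and their references. We are concerned with potentials which vanish at infinity, the standard assumption being
\be\label{ass1}
|V(x)|+\w x|\na V(x)|\le C\w x^{-\rho},\qquad \rho>0,
\ee
where $\w x=(1+|x|^2)^{1/2}$. The particle then escapes diffusively, and one expects that
\be\label{expected}
e^{-tP}=\f1{(4\pi t)^{n/2}}\big(\w{\cdot,\gm}\gm+O(t^{-\ep})\big),\qquad t\to+\infty,
\ee
for some $\ep>0$, as operators from $\vL^{2,s}$ to $\vL^{2,-s}$. Here $\vL^{2,s}=L^2(\bR^{2n};\w x^{2s}dxdv)$.

Threshold spectral analysis has given \eqref{expected} in three cases: $n=3$ and $\rho>2$ (Wang \cite{w}); $n=1$, $\rho>4$ and $s>\f52$ (Novak and Wang \cite{nw}); $n\ge4$, $\rho>n-1$ and $s>\f n2$ (Pan, Wang and Zhu \cite{pwz}). The case $n=2$ is left open in \cite{pwz}. Upper bounds are available in other situations: for $\rho>1$ and odd $n\ge3$ in \cite{w,wz,pwz}, for $V=0$ in \cite{bdmms}, and for logarithmic potentials in \cite{bds}. A Gaussian upper bound for bounded potentials with bounded gradient is stated in the preprint \cite{gaddy}.

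We prove \eqref{expected} for all $n\ge1$, $\rho>0$ and $s>\f n2$. These ranges cannot be enlarged. For $s\le\f n2$ the leading term is not a bounded operator, and for $\rho=0$ one may add a constant to $V$, which changes $\gm$ but not $P$.

Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and set
\be\label{defb}
b(t)=\int_{\bR^n}\big(1-e^{-V(\sqrt t\,y)}\big)\kappa_n(y)\,dy,\qquad
\kappa_n=G_{1/4}+2\int_0^{1/2}\sigma\,\Delta G_{\sigma(1-\sigma)}\,d\sigma .
\ee
The function $\kappa_n$ is radial and integrable, with integral $1$. We shall see that $\kappa_1(y)=|y|e^{-y^2}$. Define also
\[
\varpi_s(t)=\begin{cases}t^{-\f{2s-n}4},&\f n2<s<\f n2+2,\\ t^{-1}(\log t)^{\f12},&s=\f n2+2,\\ t^{-1},&s>\f n2+2,\end{cases}
\qquad
\omega_\rho(t)=\begin{cases}t^{-\f\rho2},&0<\rho<2,\\ t^{-1}(\log t)^{1+\iota},&\rho=2,\\ t^{-1}(\log t)^{\iota},&\rho>2,\end{cases}
\]
where $\iota=1$ if $n=2$ and $\iota=0$ otherwise. Our main result is a two-term expansion.

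\begin{theorem}\label{th1}
Let $n\ge1$ and $s>\f n2$, and assume \eqref{ass1}. Let $\theta=\min(\rho,1)$ if $\rho\ne1$, and let $\theta\in\,]0,1[$ be arbitrary if $\rho=1$. Then
\be\label{main}
e^{-tP}=\f1{(4\pi t)^{n/2}}\Big((1+b(t))\w{\cdot,\gm}\gm+O\big(t^{-\theta}+\varpi_s(t)\big)\Big),\qquad t\to+\infty,
\ee
as operators from $\vL^{2,s}$ to $\vL^{2,-s}$.
\end{theorem}

\begin{cor}\label{cor1}
Under the same assumptions,
\be\label{sharp}
\big\|(4\pi t)^{\f n2}e^{-tP}-\w{\cdot,\gm}\gm\big\|_{\vL^{2,s}\to\vL^{2,-s}}=O\big(\omega_\rho(t)+\varpi_s(t)\big).
\ee
For every $n\ge1$, $\rho>0$ and $s>\f n2$ there is a potential satisfying \eqref{ass1} for which $O$ cannot be replaced by $o$.
\end{cor}

Thus the best exponent in \eqref{expected} is $\ep=\min\{\f\rho2,\f{2s-n}4,1\}$, apart from the logarithms displayed above. Under the hypotheses of \cite{nw} one has $\ep=1$. If only the leading term is wanted, no rate of decrease is needed.

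\begin{theorem}\label{th2}
Assume that
\be\label{ass2}
V\in C^1(\bR^n),\quad \lim_{|x|\to\infty}V(x)=0,\quad\text{and, if $n\ge2$, }\ \na V\in L^\infty .
\ee
Then for any $s>\f n2$, as $t\to+\infty$,
\begin{align}
\big\|e^{-tP}-\w{\cdot,\gm}G_t\gm\big\|_{\vL^{2,s}\to L^2}&=o(t^{-\f n4}),\label{profile}\\
\big\|(4\pi t)^{\f n2}e^{-tP}-\w{\cdot,\gm}\gm\big\|_{\vL^{2,s}\to\vL^{2,-s}}&=o(1).\label{lead}
\end{align}
\end{theorem}

In dimension one nothing is required of $V'$. In higher dimensions, no smallness or decrease of $V$ alone implies any rate of time-decay.

\begin{theorem}\label{th3}
Let $n\ge2$. Let $V_0$ be a positive continuous function on $\bR^n$, and let $\beta(t)>0$ tend to $0$ as $t\to+\infty$. There exists $V\in C^\infty(\bR^n)$ with $0\le V\le V_0$ such that, for every $s\ge0$,
\[
\lim_{t\to+\infty}\beta(t)^{-1}\|e^{-tP}\|_{\vL^{2,s}\to\vL^{2,-s}}=+\infty .
\]
\end{theorem}

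We do not determine which growth of $\na V$ is admissible in Theorem \ref{th2} when $n\ge2$. Nor do we address the boundary values of the resolvent, which are studied in \cite{w,nw,pwz}.

The proofs use no resolvent expansion. We first show that $e^{-tP}$ approaches the heat semigroup in the operator norm of $L^2$. Iterating this over dyadic scales, we find that data of zero mass gain a factor $t^{-1/2}$. We then construct an approximate solution of mass exactly one. Its residual has zero mass, and the symmetry $v\mapsto-v$ makes the non-explicit part of the error quadratic in this residual. For Theorem \ref{th3} we build barriers out of thin, low walls which reflect grazing particles.

Several ingredients are borrowed. Lemma \ref{davies} is Davies' exponential weight method \cite{davies}, used for the KFP equation in \cite{gaddy}. Controlling the spatial density by velocity moments is standard in hypocoercivity; our version is close to \cite{aamn}. The iteration over scales is in the spirit of \cite{al,bkl}. Functions of the energy appear in the one-dimensional small friction analysis of \cite{hp}, and the velocity reflection is used in \cite{nw}. Theorem \ref{th3} was suggested by stochastic acceleration \cite{kp}, although its proof is deterministic.

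Section 2 collects basic facts. The comparison with the heat semigroup is made in Section 3. Section 4 contains the time-decay estimates and the proof of Theorem \ref{th2}. Theorem \ref{th1} is proved in Section 5, Corollary \ref{cor1} in Section 6 and Theorem \ref{th3} in Section 7.

\medskip
\noindent{\bf Notation.} The potential is always bounded. Let $\gamma$ be the standard Gaussian measure on $\bR^n_v$, and put
\[
a=e^{-V},\quad d\mu=a\,dxd\gamma,\quad d\mu_0=dxd\gamma,\quad \Pi f=\int f\,d\gamma,\quad M(f)=\int f\,d\mu .
\]
We call $M(f)$ the mass of $f$. The norm of $L^2(\mu)$, which is equivalent to that of $L^2(\mu_0)$, is denoted by $\|\cdot\|$. For $R\ge1$ set
\[
N_R(f)=R^{\f n2}\|e^{|x|/R}f\|,\qquad |f|_1=\int\|f(x,\cdot)\|_{L^2(\gamma)}dx .
\]
Then $\|f\|\le R^{-n/2}N_R(f)$, $|M(f)|\le C|f|_1\le C'N_R(f)$, and $N_{R'}\le(R'/R)^{n/2}N_R$ for $R'\ge R$. Finally, $(Jf)(x,v)=f(x,-v)$ and $[f,g]=\int f\,Jg\,d\mu$. Dyadic numbers are $1,2,4,\dots$

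\section{Preliminaries}

We give $P$ its maximal domain in $L^2(\bR^{2n})$ and write $P_0$ for the operator with $V=0$. Let $B=\na_v+\f v2$ and $\vB=\{u\in L^2;\ Bu\in L^2\}=\{u;\ u,\,vu,\,\na_vu\in L^2\}$. Since $\na V$ may be unbounded and only continuous, we prove the following fact.

\begin{lemma}\label{accr}
Let $V\in C^1$. Then $P$ is maximally accretive and $P^*=JPJ$. Moreover $D(P)\subset\vB$ and $\Re\w{Pu,u}=\|Bu\|_{L^2}^2$ for $u\in D(P)$.
\end{lemma}

\begin{proof}
The operator $P_0$ is essentially maximally accretive on $C_0^\infty$ (\cite[Proposition 5.5]{hln}). The lemma follows for $P_0$, and $(P_0+1)^{-1}$ extends to a bounded map from $\vB'$ to $\vB$. Let $u\in D(P)$ and let $\chi\in C_0^\infty(\bR^n_x)$ be real. Then
\[
(P_0+1)\chi u=\chi(Pu+u)+(v\cdot\na\chi)u+\chi\na V\cdot\na_vu\in\vB',
\]
so $\chi u\in\vB$. As $\chi$ is arbitrary, the right-hand side is in fact in $L^2$. Hence $\chi u$ is a limit of test functions, with $x$-supports in a fixed compact set, in the graph norm of $P_0$ and therefore in that of $P$. Using $v=B+B^*$ we obtain
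\[
\|\chi Bu\|_{L^2}^2=\Re\w{P\chi u,\chi u}=\Re\w{\chi Pu,\chi u}+2\Re\w{\chi\na\chi\cdot Bu,u}.
\]
Take $\chi=\chi_1(x/R)$ with $\chi_1=1$ near $0$, and let $R\to\infty$. It follows that $u\in\vB$, that $\chi u\to u$ in the graph norm, and that $\Re\w{Pu,u}=\|Bu\|^2_{L^2}$. So $C_0^\infty$ is a core for $P$. The same holds for the formal adjoint $JPJ$. The two operators are thus adjoint to each other, and both are accretive.
\end{proof}

The unitary map $f\mapsto\gm f$ from $L^2(\mu)$ to $L^2(\bR^{2n})$ transforms $P$ into
\[
A=X-\Delta_v+v\cdot\na_v,\qquad X=v\cdot\na_x-\na V\cdot\na_v,
\]
and $\w{\cdot,\gm}\gm$ into $f\mapsto M(f)$. From now on we work with $S(t)=e^{-tA}$. By Lemma \ref{accr}, $[S(t)f,g]=[f,S(t)g]$. For $h(t)=S(t)f$, the Gaussian Poincar\'e inequality and the energy identity give
\be\label{energy}
\int_0^\infty\|h-\Pi h\|^2dt\le\int_0^\infty\|\na_vh\|^2dt\le\f12\|f\|^2 .
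\ee
Moreover,
\be\label{weak}
\f d{dt}\int h\psi\,d\mu=\int\big(h\,X\psi-\na_vh\cdot\na_v\psi\big)d\mu
\ee
whenever $\psi$ is $C^1$ and compactly supported in $x$, smooth in $v$, and has derivatives of polynomial growth in $v$.

\begin{lemma}\label{davies}
If $N_R(f)<\infty$, then $N_R(S(t)f)\le e^{t/R^2}N_R(f)$ and $M(S(t)f)=M(f)$.
\end{lemma}

\begin{proof}
If $\phi(x)$ is smooth and bounded with $|\na\phi|\le1/R$, then $e^\phi Pe^{-\phi}=P-v\cdot\na\phi$ on $D(P)$, and
\[
\Re\w{(P-v\cdot\na\phi)u,u}=\|Bu\|_{L^2}^2-2\Re\w{\na\phi\cdot Bu,u}\ge-R^{-2}\|u\|_{L^2}^2 .
\]
Approximating $|x|/R$ by such functions gives the first assertion. For the second, take $\psi=\chi_1(x/L)$ in \eqref{weak} and let $L\to\infty$.
\end{proof}

After Fourier transformation in $x$, the kernel of $e^{-tP_0}$ is Mehler's kernel of $e^{-tB^*\cdot B}$ multiplied by
\[
\exp\big(-i\tanh(\tfrac t2)(v+v')\cdot\xi-(t-2\tanh\tfrac t2)|\xi|^2\big)
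\]
(\cite[Lemma 2.1]{wz}). Mehler's kernel is positive and defines a contraction, so
\be\label{high}
\|\one_{|D_x|\ge K}\,e^{-tP_0}\|\le e^{-K^2(t-2\tanh\f t2)} .
\ee

\section{Comparison with the heat semigroup}

On $L^2(\mu_0)$ consider $U(t)=aS(t)a^{-1}$ and $U_0(t)=e^{t\Delta_x}\Pi$. Both are uniformly bounded, and both preserve $\int F\,d\mu_0$ when $N_R(F)<\infty$ for some $R$.

\begin{theorem}\label{normconv}
Under \eqref{ass2}, $\vE(t):=\|U(t)-U_0(t)\|$ tends to $0$ as $t\to+\infty$. Under \eqref{ass1}, $\vE(t)=O(t^{-\nu})$ for some $\nu>0$.
\end{theorem}

Let $\|f\|\le1$ and $h(\tau)=S(\tau)f$. Put $q=\Pi h$ and $j=a\Pi(vh)=a\Pi\na_vh$, extended by $0$ for $\tau<0$. By \eqref{energy}, $j$ is bounded in $L^2(\bR_+\times\bR^n)$. By \eqref{weak},
\be\label{cont}
\p_\tau(aq)+\dv j=\delta_0(\tau)\,a\Pi f .
\ee
The next lemma is an approximate form of Fick's law $j=-\na q$.

\begin{lemma}\label{fick}
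Assume \eqref{ass2} and let $0<\eta\le1$. There are a constant $C_\eta$ and a bounded function $w(x)$ tending to $0$ at infinity, both independent of $f$, such that
\be\label{eqfick}
\na q+j=\delta_0(\tau)Y_0+\p_\tau Y_1+\dv Y_2+wY_3+Z .
\ee
Here $Y_0\in L^2(\bR^n)$ and $Y_1,Y_2,Y_3\in L^2(\bR_+\times\bR^n)$ have norms at most $C_\eta$, and $\|Z\|_{L^2(\bR_+\times\bR^n)}\le\eta$. Under \eqref{ass1} one can take $Z=0$, $w=\w x^{-\rho}$ and $C_\eta$ independent of $\eta$.
\end{lemma}

\begin{proof}
{\it Bounded gradient.} The moments $k=\Pi(vh)$ and $\Sigma=\Pi((v\otimes v-I)h)$ are unchanged when $h$ is replaced by $h-q$. They are therefore bounded in $L^2(\bR_+\times\bR^n)$. Taking $\psi=a^{-1}\phi(x)v_i$ in \eqref{weak} gives
\[
\na q+j=\delta_0(\tau)\Pi(vf)-\p_\tau k-\dv\Sigma+(a-1)k+\Sigma\na V .
\]
This proves the assertion under \eqref{ass1}.

If $\na V$ is merely bounded, write $\Sigma=\Sigma'+\Sigma''$ with $\Sigma'=\one_{|D_x|<K}\Sigma$. The function $h$ solves the free equation with source $\na V\cdot\na_vh$, which is bounded in $L^2$ by \eqref{energy}. By Duhamel's formula and Young's inequality, $\|\Sigma''\|_{L^2}$ is at most a constant times the sum of the $L^1(\bR_+)$ and $L^2(\bR_+)$ norms of the right-hand side of \eqref{high}. These tend to $0$ as $K\to\infty$. Take $Z=\Sigma''\na V$ with $K$ large, and write $\Sigma'\na V=\dv(V\Sigma')-V\dv\Sigma'$. This gives \eqref{eqfick} with $w=|V|$.

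{\it Dimension one.} Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$. For $\ep>0$ put $\Theta_\ep(E)=c_\ep^{-1}\sqrt{2E}\,\chi(E/\ep)$, where $c_\ep$ is fixed by
\[
\sqrt{2/\pi}\int_0^\infty\Theta_\ep(E)e^{-E}dE=1 .
\]
Then $c_\ep\to1$ as $\ep\to0$. For $x$ in $\Omega_\ep=\{|V|<\ep/2\}$ define
\[
\vartheta(x,v)=\sgn(v)\,\Theta_\ep\big(\tfrac{v^2}2+V(x)\big).
\]
This function vanishes near $v=0$. It satisfies $X\vartheta=0$ and $\Pi\vartheta=0$, and the change of variable $E=\f{v^2}2+V(x)$ gives $a\Pi(v\vartheta)=1$. Taking $\psi=\phi(x)\vartheta$ in \eqref{weak}, we obtain on $\bR\times\Omega_\ep$
\be\label{fick1}
\begin{aligned}
\p_xq+j={}&\delta_0(\tau)\,a\Pi(\vartheta f)-\p_\tau\big(a\Pi(\vartheta(h-q))\big)\\
&-\p_x\big(a\Pi(v\vartheta(h-q))\big)+a\Pi\big((1-\p_v\vartheta)\p_vh\big).
\end{aligned}
\ee
If $v^2\ge5\ep$, then $c_\ep\p_v\vartheta=|v|(v^2+2V)^{-1/2}$. If $v^2\le5\ep$, then $|c_\ep\p_v\vartheta|\le C$. Hence $|c_\ep\p_v\vartheta-1|\le C\min(1,\ep/v^2)$. By \eqref{energy}, the last term of \eqref{fick1} has norm at most $\eta$ when $\ep$ is small. Fix such an $\ep$.

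Choose $\zeta\in C_0^\infty(\bR;[0,1])$ equal to $1$ near the compact set $\bR\setminus\Omega_\ep$. Add $1-\zeta$ times \eqref{fick1} to $\zeta$ times the same identity for a parameter $\ep'>2\sup|V|$, which holds on all of $\bR^2$. Commuting $\zeta$ with $\p_x$ only produces $L^2$ terms with $x$ in $\operatorname{supp}\zeta$. We get \eqref{eqfick} with $w=\one_{\operatorname{supp}\zeta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normconv}]
Let $t\ge1$ and $\alpha=t^{-1/4}$. Set
\[
m(t)=\|w\one_{|D_x|\le\alpha}\|+\|(a-1)\one_{|D_x|\le\alpha}\| ,
\]
with operator norms on $L^2(\bR^n)$. Bernstein's inequality gives
\[
\|w\one_{|D_x|\le\alpha}\|\le\sup_{|x|\ge\alpha^{-1/2}}|w|+C\alpha^{n/4}\sup|w|,
\]
and likewise for $a-1$. So $m(t)\to0$, at a power rate under \eqref{ass1}.

Let $\|\cdot\|_t$ be the norm of $L^2(\bR\times\bR^n;e^{-2\tau/t}d\tau dx)$. We use the Fourier-Laplace transform, with dual variables $z=\f1t+i\la$ and $\xi$. Let $Q_0,Q_1,Q_2$ be the orthogonal projections associated with
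\[
\Lambda_0=\{|\la|\le1,\ |\xi|\le\alpha\},\quad
\Lambda_1=\{|\la|\le\max(1,|\xi|),\ |\xi|>\alpha\},\quad
\Lambda_2=\{|\la|>\max(1,|\xi|)\}.
\]
Put $\varrho=aq$ and $\varrho^0=\one_{\tau>0}e^{\tau\Delta}(a\Pi f)$. Note that $\|q\|_t\le C\sqrt t$.

On $\Lambda_1$ one has $1+|z|\le3|\xi|/\alpha$, and the integral of $|\xi|^{-2}$ in $\la$ is at most $2\alpha^{-2}$. Dividing \eqref{eqfick} by $|\xi|$ gives $\|Q_1q\|_t\le C_\eta/\alpha$. Dividing \eqref{cont} by $z$ on $\Lambda_2$ gives $\|Q_2\varrho\|_t\le C$. Since $a$ is independent of $\tau$, we have $Q_2aQ_0=0$, so
\[
(\inf a)\|Q_2q\|_t^2\le\w{aQ_2q,Q_2q}_t=\w{Q_2\varrho-aQ_1q,Q_2q}_t .
\]
Thus $\|(1-Q_0)q\|_t\le C_\eta/\alpha$, and consequently
\be\label{rhoq}
\|\varrho-q\|_t+\|(1-Q_0)\varrho\|_t\le C_\eta\big(\alpha^{-1}+m(t)\sqrt t\big).
\ee
Also $\|(1-Q_0)\varrho^0\|_t\le C/\alpha$, because $\int|z+|\xi|^2|^{-2}d\la$, taken outside $\Lambda_0$, is at most $C\alpha^{-2}$.

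On $\Lambda_0$ we write \eqref{cont} as
\[
(z+|\xi|^2)(\hat\varrho-\hat\varrho^0)=-i\xi\cdot(i\xi\hat q+\hat j)+|\xi|^2(\hat\varrho-\hat q)
\]
and insert \eqref{eqfick}. We have
\[
\max(|z|,|\xi|^2)\le|z+|\xi|^2|,\qquad \f{|\xi|}{|z+|\xi|^2|}\le\f{\sqrt t}2,\qquad\int_\bR\f{|\xi|^2\,d\la}{|z+|\xi|^2|^2}\le\pi .
\]
Hence $Y_0,Y_1,Y_2$ contribute at most $C_\eta$ to $\|Q_0(\varrho-\varrho^0)\|_t$. The term $wY_3$ contributes at most $C_\eta m(t)\sqrt t$, and $Z$ at most $\eta\sqrt t$. With \eqref{rhoq} we conclude that
\[
\|\varrho-\varrho^0\|_t\le C_\eta\big(t^{1/4}+m(t)\sqrt t\big)+\eta\sqrt t .
\]
For $F=af$ one has $(U(\tau)-U_0(\tau))F=a(h-q)+\varrho-\varrho^0$. Since $\eta$ is arbitrary, \eqref{energy} now gives
\be\label{mean}
\f1t\int_0^t\|(U(\tau)-U_0(\tau))F\|^2d\tau\le\vE_1(t)^2\|F\|^2,
\ee
where $\vE_1(t)\to0$, at a power rate under \eqref{ass1}.

The adjoint of $U(\tau)$ in $L^2(\mu_0)$ is $Ja^{-1}U(\tau)aJ$, and
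\[
\|a^{-1}U_0(\tau)a-U_0(\tau)\|\le C\|(a-1)e^{\tau\Delta}\|\le C\big(m(t)+e^{-\tau\alpha^2}\big).
\]
So \eqref{mean} also holds for $U^*$, with another $\vE_1$ having the same properties. Finally, for $0<\tau<t$ and with scalar products in $L^2(\mu_0)$,
\begin{align*}
\w{(U(t)-U_0(t))F,F'}={}&\w{(U(\tau)-U_0(\tau))F,U(t-\tau)^*F'}\\
&+\w{U_0(\tau)F,(U(t-\tau)^*-U_0(t-\tau))F'} .
\end{align*}
Averaging over $\tau$ gives $\vE(t)\le C\vE_1(t)$.
\end{proof}

\section{Time-decay estimates}

\begin{prop}\label{decay}
Assume \eqref{ass2}. Let $R\ge1$, $t\ge0$ and $L=(R^2+t)^{1/2}$. The following hold with $C$ independent of $R$, $t$ and $f$.

{\rm(a)} $N_{2L}(S(t)f)\le CN_R(f)$.

{\rm(b)} For fixed $R$, $t^{n/4}\|S(t)f-M(f)G_t\|\to0$ as $t\to+\infty$, uniformly for $N_R(f)\le1$.

{\rm(c)} If \eqref{ass1} holds and $M(f)=0$, then $N_{2L}(S(t)f)\le C\f RLN_R(f)$.
\end{prop}

\begin{proof}
For $t\le3R^2$, (a) and (c) follow from Lemma \ref{davies}. Otherwise write $t=(4^k-1)R_0^2$ with $k\ge1$ and $R\le R_0\le3R$. Put
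\[
R_i=2^iR_0,\qquad F_i=U(R_i^2-R_0^2)(af),\qquad y_i=N_{R_i}(F_i).
\]
Then $F_k=aS(t)f$, $y_0\le CN_R(f)$ and $R_k\le2L\le3R_k$. We have
\[
F_{i+1}=U_0(3R_i^2)F_i+E_i,\qquad E_i=\big(U(3R_i^2)-U_0(3R_i^2)\big)F_i,\qquad\int E_i\,d\mu_0=0 .
\]
Lemma \ref{davies} and its analogue for the heat equation give $N_{R_i}(E_i)\le Cy_i$. Since $\|e^{|x|/2R_i}E_i\|^2\le\|E_i\|\,\|e^{|x|/R_i}E_i\|$, it follows that
\[
N_{R_{i+1}}(E_i)\le C\ep_iy_i,\qquad\ep_i:=\sup_{\tau\ge4^i}\vE(\tau)^{1/2}.
\]
For $i<k$ and $\tau=R_k^2-R_i^2$, one has $N_{R_k}(G_\tau(\cdot-y)-G_\tau)\le C\f{|y|}{R_k}e^{|y|/R_k}$. Integrating against $|\Pi F(y)|$ gives, for any $F$,
\[
N_{R_k}\Big(U_0(\tau)F-G_\tau\int F\,d\mu_0\Big)\le C2^{i-k}N_{R_i}(F).
\]
Now $F_k=U_0(t)F_0+\sum_{i<k-1}U_0(R_k^2-R_{i+1}^2)E_i+E_{k-1}$. Hence
\be\label{iter}
N_{R_k}\big(F_k-M(f)G_{R_k^2-R_0^2}\big)\le C2^{-k}y_0+C\sum_{i<k}2^{i-k}\ep_iy_i ,
\ee
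and the same inequality holds with any positive integer in place of $k$.

In particular $y_k\le Cy_0+C\sum_{i<k}2^{i-k}\ep_iy_i$. Fix $i_0$ such that $C\ep_i\le\f12$ for $i\ge i_0$. Then $y_k\le C'y_0+\f12\max_{i<k}y_i$ for all $k$, which proves (a). The right-hand side of \eqref{iter} is therefore $o(1)y_0$ as $k\to\infty$. Since $\|(1-a)G_t\|=o(t^{-n/4})$, (b) follows.

Under \eqref{ass1}, $\sum\ep_i<\infty$. If $M(f)=0$, then \eqref{iter} reads $2^ky_k\le Cy_0+C\sum_{i<k}\ep_i2^iy_i$. The discrete Gronwall lemma gives $2^ky_k\le Cy_0$, which is (c).
\end{proof}

To pass to polynomial weights, write $f=\sum_Rf_R$ over dyadic $R$. Here $f_1$ is the restriction of $f$ to $|x|\le1$, and $f_R$ is its restriction to $\f R2<|x|\le R$ for $R\ge2$. Then
\be\label{dyadic}
N_R(f_R)\le CR^{\f n2-s}\|\w x^sf_R\|,\qquad\sum_R\|\w x^sf_R\|^2=\|\w x^sf\|^2 .
\ee

\begin{proof}[Proof of Theorem \ref{th2}]
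By Proposition \ref{decay}(a), $t^{n/4}\|S(t)f_R-M(f_R)G_t\|\le CN_R(f_R)$. By \eqref{dyadic}, the sum of these terms over $R\ge R_*$ is at most $CR_*^{n/2-s}\|\w x^sf\|$. Part (b) applies to the finitely many other terms. This proves \eqref{profile}. Then \eqref{lead} follows from
\[
[S(t)f,g]=[S(\tfrac t2)f,S(\tfrac t2)g],\qquad\int G_{t/2}^2\,d\mu=(4\pi t)^{-n/2}(1+o(1)).\qedhere
\]
\end{proof}

\section{Large time asymptotics of solutions}

Assume \eqref{ass1}. Since $b(t)$ does not involve $\rho$, we may decrease $\rho$ and suppose that
\[
\rho\in\,]0,1[\,\cup\,]1,2[,\qquad\theta=\min(\rho,1).
\]
We shall often use that $\int_1^T\tau^{-(1+\rho)/2}d\tau\le CT^{(1-\theta)/2}$. The starting point is the identity
\be\label{xv}
(\p_\tau+A)\big(\varphi_\tau(x-v)\big)=\big((\p_\tau-\Delta)\varphi_\tau\big)(x-v)+\na V(x)\cdot\na\varphi_\tau(x-v),
\ee
valid for any smooth $\varphi_\tau(y)$.

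\begin{lemma}\label{approx}
There is a smooth function $p_\tau(y)$, $\tau\ge1$, such that
\[
\varphi_\tau=G_\tau+p_\tau,\qquad H_\tau(x,v)=\varphi_\tau(x-v),\qquad r_\tau=(\p_\tau+A)H_\tau
\]
satisfy $M(H_\tau)=1$, $M(r_\tau)=0$ and
\begin{gather}
|p_\tau|+\sqrt\tau|\na p_\tau|\le C\tau^{-\f{n+\theta}2}e^{-\f{|y|^2}{8\tau}},\qquad\int\w y^{-\rho}|p_\tau|\,dy\le C\tau^{-\f{\rho+\theta}2},\label{pest}\\
|\na\varphi_\tau(y)|\le C\tau^{-\f n2-1}\w ye^{-\f{|y|^2}{8\tau}},\label{phiest}\\
\|r_\tau(x,\cdot)\|_{L^2(\gamma)}\le C\tau^{-\f n2-1}\w x^{-\rho}e^{-4|x|/\sqrt\tau}.\label{rest}
\end{gather}
\end{lemma}

\begin{proof}
One has $M(H_\tau)=\int\tilde a\varphi_\tau\,dy$, where $\tilde a(y)=\int a(y+v)d\gamma(v)=1+O(\w y^{-\rho})$ is bounded below by a positive constant.

If $\rho<n$, take $p_\tau=\la(\tau)G_\tau$ with $1+\la=(\int\tilde aG_\tau)^{-1}$. Then $\la=O(\tau^{-\rho/2})$ and $\la'=O(\tau^{-1-\rho/2})$, and $(\p_\tau-\Delta)\varphi_\tau=\la'G_\tau$.

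Otherwise $n=1$ and $1<\rho<2$. Take $p_\tau=\la(\tau)\tau^{-1}\w yG_\tau$ with $\la=-I_0/I_1$, where
\[
I_0=\int(\tilde a-1)e^{-y^2/4\tau}dy,\qquad I_1=\f1\tau\int\tilde a\w ye^{-y^2/4\tau}dy\ge c>0 .
\]
Here $I_0=O(1)$ and $I_0'=O(\tau^{-(1+\rho)/2})$. Since $\tilde a\w y=|y|+O(\w y^{1-\rho})$ and $\tau^{-1}\int|y|e^{-y^2/4\tau}dy=4$, we have $I_1'=O(\tau^{-1-\rho/2})$. So $\la=O(1)$ and $\la'=O(\tau^{-(1+\rho)/2})$. A direct computation gives
\[
(\p_\tau-\p_y^2)\varphi_\tau=\Big(\f{\la'\w y}\tau-\f\la{\tau\w y^3}-\f\la{\tau^2\w y}\Big)G_\tau .
\]

In both cases $M(H_\tau)=1$, the bounds \eqref{pest} and \eqref{phiest} hold, and
\[
|(\p_\tau-\Delta)\varphi_\tau|\le C\tau^{-\f n2-1}\w y^{-\rho}e^{-|y|^2/8\tau}.
\]
Now \eqref{rest} follows from \eqref{xv}, because for $\tau\ge1$
\[
\w{x-v}^{-\rho}e^{-|x-v|^2/8\tau}\le C\w x^{-\rho}e^{-4|x|/\sqrt\tau}\w v^\rho e^{4|v|}.
\]
Finally $M(AH_\tau)=0$ by integration by parts, so $M(r_\tau)=0$.
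\end{proof}

We measure functions of zero mass by the norm
\[
\vD(f)=\sup_{\sigma>0}\Big(\sigma^{\f12}|S(\sigma)f|_1+\sigma^{\f{n+2}4}\|S(\sigma)f\|\Big).
\]
Proposition \ref{decay}(c) shows that
\be\label{dipole}
\vD(f)\le CR\,N_R(f)\qquad\text{if }M(f)=0 .
\ee
Let $u_\ell$ be the indicator function of $\{|x|\le\ell\}$, normalized by $M(u_\ell)=1$.

\begin{lemma}\label{resid}
For $\tau\ge1$ and $\sigma>0$,
\begin{align}
\vD(r_\tau)+|\w xr_\tau|_1&\le C\tau^{-\f{1+\rho}2},\label{R1}\\
\|S(\sigma)r_\tau\|&\le C\sigma^{-\f34}\tau^{-\f{n+1}4-\f\rho2}.\label{R2}
\end{align}
For $T\ge1$ there is a function $k_T\ge0$ such that, for all $f$ and all $\tau\in[T,2T]$,
\be\label{R3}
|[S(\sigma)f,r_\tau]|\le\vD(f)k_T(\sigma),\qquad\int_0^\infty k_T(\sigma)\,d\sigma\le CT^{-\f n2-1+\f{1-\theta}2}.
\ee
\end{lemma}

\begin{proof}
Let $\ell_*$ be the largest dyadic number not exceeding $\sqrt\tau$. Put $z_{1/2}=0$, $z_{\ell_*}=r_\tau$ and, for dyadic $\ell<\ell_*$,
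\[
z_\ell=\one_{|x|\le\ell}\,r_\tau-M(\one_{|x|\le\ell}\,r_\tau)u_\ell .
\]
We have $|M(\one_{|x|\le\ell}\,r_\tau)|\le C\tau^{-n/2-1}\ell^{n-\rho}$. Indeed, if $\rho<n$, integrate \eqref{rest} over $|x|\le\ell$. If $\rho>n$, use $M(r_\tau)=0$ and integrate over $|x|>\ell$. Writing $r_\tau=\sum(z_\ell-z_{\ell/2})$, we obtain
\[
r_\tau=\tau^{-\f n2-1}\sum_{\ell\le\sqrt\tau}\ell^{n-\rho}\alpha_\ell,\qquad M(\alpha_\ell)=0,\quad\|\alpha_\ell(x,\cdot)\|_{L^2(\gamma)}\le C\ell^{-n}e^{-2|x|/\ell}.
\]
In particular $N_\ell(\alpha_\ell)\le C$. So $\vD(\alpha_\ell)+|\w x\alpha_\ell|_1\le C\ell$, and summation gives \eqref{R1}. Proposition \ref{decay}(c) also gives
\[
\|S(\sigma)\alpha_\ell\|\le C\ell(\ell^2+\sigma)^{-\f{n+2}4}\le C\ell^{\f{3-n}2}\sigma^{-\f34},
\]
whence \eqref{R2}, since $\rho<\f{n+3}2$.

Finally, $|[S(\sigma)f,\alpha_\ell]|$ is bounded both by $C\ell^{-n}|S(\sigma)f|_1$ and by $\|S(\f\sigma2)f\|\,\|S(\f\sigma2)\alpha_\ell\|$. So we may take
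\[
k_T(\sigma)=CT^{-\f n2-1}\sum_{\ell\le\sqrt{2T}}\ell^{-\rho}\min\big(\sigma^{-\f12},\ \ell^{n+1}\sigma^{-\f n2-1}\big).
\]
The integral of the minimum is at most $C\ell$, and $\sum_{\ell\le\sqrt{2T}}\ell^{1-\rho}\le CT^{(1-\theta)/2}$.
\end{proof}

The explicit part of the expansion is the number
\[
\Gamma(T)=[H_T,H_T]-2\int_1^T[r_\tau,H_{2T-\tau}]\,d\tau .
\]

\begin{prop}\label{quad}
Let $R,R'$ be dyadic, $N_R(f)\le1$, $N_{R'}(g)\le1$ and $T\ge2$. Then
\[
\big|[S(2T-2)f,g]-M(f)M(g)\Gamma(T)\big|\le CT^{-\f n2}\Big(T^{-\theta}+\f{R^2+R'^2}T\Big).
\]
\end{prop}

\begin{proof}
Put $e_\tau=S(\tau-1)f-M(f)H_\tau$ for $\tau\ge1$, and define $e'_\tau$ in the same way from $g$. Then
\be\label{duh}
e_\tau=S(\tau-1)e_1-M(f)\int_1^\tau S(\tau-\sigma)r_\sigma\,d\sigma .
\ee
Applying \eqref{dipole} to each term of
\[
e_1=(f-M(f)u_R)+M(f)\sum_{2\le\ell\le R}(u_\ell-u_{\ell/2})+M(f)(u_1-H_1)
\]
gives $\vD(e_1)\le CR$. In \eqref{duh} with $\tau=T$, use \eqref{R1} for $\sigma\le T/2$ and \eqref{R2} for $\sigma\ge T/2$. This yields
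\be\label{eT}
\|e_T\|\le CT^{-\f{n+2}4}\big(R+T^{\f{1-\theta}2}\big).
\ee
Since $A$ is symmetric for the form $[\cdot,\cdot]$, differentiating $[e_\tau,H_{2T-\tau}]$ gives
\[
[e_T,H_T]+M(f)\int_1^T[r_\tau,H_{2T-\tau}]\,d\tau=[e_1,H_{2T-1}]-\int_1^T[e_\tau,r_{2T-\tau}]\,d\tau .
\]
As $M(e_1)=0$, we may subtract the constant $\varphi_{2T-1}(0)$ from $H_{2T-1}$ in the first term on the right. By \eqref{phiest}, that term is $O(T^{-n/2-1}R^2)$. By \eqref{duh}, \eqref{R3} and \eqref{R1}, the second term is bounded by
\[
\Big(\vD(e_1)+C\int_1^T\vD(r_\sigma)\,d\sigma\Big)\int_0^\infty k_T\le CT^{-\f n2-1}\big(R+T^{\f{1-\theta}2}\big)T^{\f{1-\theta}2}.
\]
The same estimates hold for $e'$. It remains to expand
\[
[S(2T-2)f,g]=[M(f)H_T+e_T,\ M(g)H_T+e'_T]
\]
and to bound $[e_T,e'_T]$ by \eqref{eT}.
\end{proof}

\begin{prop}\label{explicit}
One has $\Gamma(T)=G_{2T}(0)\big(1+b(2T)+O(T^{-\theta})\big)$.
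\end{prop}

\begin{proof}
We write $\equiv$ for equality modulo $O(T^{-n/2-\theta})$. Decompose $H_\tau=g_\tau+\pi_\tau$ with $g_\tau=G_\tau(x-v)$ and $\pi_\tau=p_\tau(x-v)$. Put
\[
r^0_\tau=(\p_\tau+A)g_\tau=\na V(x)\cdot\na G_\tau(x-v).
\]
Below, $\sigma$ stands for $2T-\tau\in[T,2T]$.

Since $M(r_\tau)=0$, \eqref{pest} and \eqref{R1} give
\[
|[r_\tau,\pi_\sigma]|\le C\sup|\na p_\sigma|\;|\w xr_\tau|_1\le CT^{-\f{n+1+\theta}2}\tau^{-\f{1+\rho}2}.
\]
So $H_{2T-\tau}$ may be replaced by $g_{2T-\tau}$ in the definition of $\Gamma$. Using $\f d{d\tau}[H_\tau,g_\sigma]=[r_\tau,g_\sigma]-[H_\tau,r^0_\sigma]$, we find
\[
\Gamma(T)\equiv[\pi_T,\pi_T]-[g_T,g_T]+2[H_1,g_{2T-1}]-2\int_1^T[H_\tau,r^0_\sigma]\,d\tau .
\]
Here $[\pi_T,\pi_T]\equiv0$ by \eqref{pest}, and $[H_1,g_{2T-1}]\equiv G_{2T}(0)$ because $M(H_1)=1$. Also
\[
[g_T,g_T]=\int G_T(x)^2e^{-|v|^2/2T}d\mu\equiv\int aG_T^2\,dx .
\]
Next, $|r^0_\sigma|\le CT^{-n/2-1}\w x^{-\rho}\w v$. So \eqref{pest} gives $|[\pi_\tau,r^0_\sigma]|\le CT^{-n/2-1}\tau^{-(\rho+\theta)/2}$, and the integral of this over $[1,T]$ is $\equiv0$. There remains
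\[
-[g_\tau,r^0_\sigma]=\int\na a(x)\cdot G_\tau(x-v)\na G_\sigma(x+v)\,d\mu_0 .
\]
For $1\le\tau\le\sigma$, the second $v$-derivatives of $G_\tau(x-v)\na G_\sigma(x+v)$ are bounded by
\[
C(\sigma\tau)^{-\f n2-1}(|x|+|v|)e^{-|x-v|^2/8\tau}.
\]
Apply Taylor's formula at $v=0$; the linear term has $\gamma$-mean zero. Replacing $v$ by $0$ in the integrand thus causes an error at most
\[
C(T\tau)^{-\f n2-1}\int\w x^{-\rho}e^{-|x|/\sqrt\tau}dx\le CT^{-\f n2-1}\tau^{-1-\f\theta2},
\]
whose integral is $\equiv0$. The interval $0<\tau<1$ may then be added at a cost $O(T^{-n/2-1})$. With $t=2T$ and $\int G_T^2=G_t(0)$, we have shown that
\[
\Gamma(T)\equiv G_t(0)+\int(1-a)G_{t/2}^2\,dx+2\int_0^{t/2}\!\!\int\na a\cdot G_\tau\na G_{t-\tau}\,dxd\tau .
\]
Now
\[
G_{t/2}^2=G_t(0)G_{t/4},\qquad G_\tau\na G_{t-\tau}=\f\tau tG_t(0)\na G_{\tau(t-\tau)/t}.
\]
Integrate by parts in $x$, and rescale $x$ by $\sqrt t$ and $\tau$ by $t$. The right-hand side becomes $G_t(0)(1+b(t))$.
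\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The function $b$ is bounded, and $b'(t)=O(1/t)$ because $x\cdot\na V$ is bounded. Propositions \ref{quad} and \ref{explicit}, with $T=1+t/2$, give for $t\ge2$
\begin{multline*}
\big|(4\pi t)^{\f n2}[S(t)f_R,g_{R'}]-(1+b(t))M(f_R)M(g_{R'})\big|\\
\le C\Big(t^{-\theta}+\min\big(1,\tfrac{R^2}t\big)+\min\big(1,\tfrac{R'^2}t\big)\Big)N_R(f_R)N_{R'}(g_{R'}).
\end{multline*}
When $R^2$ or $R'^2$ exceeds $t$, we have used instead Proposition \ref{decay}(a), which bounds the left-hand side by $CN_R(f_R)N_{R'}(g_{R'})$. Now sum over $R$ and $R'$, using \eqref{dyadic}, the Cauchy-Schwarz inequality and
\[
\Big(\sum_RR^{n-2s}\min(1,R^4/t^2)\Big)^{1/2}\le C\varpi_s(t).
\]
This proves \eqref{main}.
\end{proof}

\section{The optimal remainder}

\begin{lemma}\label{kappa}
One has $\kappa_1(y)=|y|e^{-y^2}$. For all $n$,
\[
|\kappa_n(y)|\le C|y|^{2-n}(1+|\log|y||)^\iota e^{-|y|^2/4}.
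\]
For small $y\ne0$, $\kappa_n$ has a constant sign and $|\kappa_n(y)|\ge c|y|^{2-n}|\log|y||^\iota$.
\end{lemma}

\begin{proof}
The substitution $u=\sigma(1-\sigma)$ in \eqref{defb} gives, for $y\ne0$,
\[
\kappa_n(y)=G_{1/4}(y)+\int_0^{1/4}\big((1-4u)^{-\f12}-1\big)\p_uG_u(y)\,du=\int_0^{1/4}(1-4u)^{-\f12}\p_uG_u(y)\,du .
\]
For $n=1$, put $\f1{4u}=1+r$ in the last integral:
\[
\kappa_1(y)=\f{e^{-y^2}}{\sqrt\pi}\int_0^\infty r^{-\f12}\big((1+r)y^2-\tfrac12\big)e^{-ry^2}dr=|y|e^{-y^2}.
\]
For $n\ge2$, integrate by parts on $]0,\f18]$ in the first integral:
\[
\kappa_n(y)=-2\int_0^{1/8}(1-4u)^{-\f32}G_u(y)\,du+O(e^{-|y|^2/2}).
\]
The assertions follow, since $\int_0^{1/8}G_u(y)\,du$ is comparable to $|y|^{2-n}|\log|y||^\iota$ near $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By Lemma \ref{kappa},
\[
|b(t)|\le C\int_0^\infty\w{\sqrt t\,r}^{-\rho}(1+|\log r|)^\iota e^{-r^2/4}\,r\,dr\le C\omega_\rho(t).
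\]
We can take $\theta\ge\min(\f\rho2,1)$ in Theorem \ref{th1}, with strict inequality if $\rho<2$. This proves \eqref{sharp}.

One of $\omega_\rho$, $\varpi_s$ dominates the other, so it suffices to show that each is attained. Let $V=0$ and $f=G_1(x-v)$. Then $M(f)=1$, $S(t)f=G_{t+1}(x-v)$ by \eqref{xv}, and for $t\ge1$
\[
1-(4\pi t)^{\f n2}G_{t+1}(x-v)\ge c\min\big(1,\w{x-v}^2/t\big).
\]
After multiplication by $\w x^{-s}$, the right-hand side has norm at least $c\varpi_s(t)$. Thus $\varpi_s$ is attained. This also settles the case $n\ne2$, $\rho>2$, where $\omega_\rho=t^{-1}$.

In the other cases, note that the norm in \eqref{sharp} is non-increasing in $s$, so we may assume $s>\f n2+2$. The remainder in \eqref{main} is then $o(\omega_\rho)$, and we need only find $V$ with $b\ne o(\omega_\rho)$.

If $\rho\ge2$, take $V=\w x^{-\rho}$. By Lemma \ref{kappa}, a small ball around $y=0$ contributes at least $c\omega_\rho(t)$ to $|b(t)|$, while its complement contributes $O(1/t)$.

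If $\rho<2$, take $V=\w x^{-\rho}\cos(\alpha\log\w x)$ with $\alpha\in\bR$. Since $|y|^{-\rho}\kappa_n\in L^1$, dominated convergence gives
\[
t^{\rho/2}b(t)=\Re\Big(t^{i\alpha/2}\int|y|^{-\rho+i\alpha}\kappa_n(y)\,dy\Big)+o(1).
\]
As a function of $\alpha$, the integral is the Fourier transform of a nonzero integrable function of $\log|y|$. It is therefore nonzero for some $\alpha\ne0$, and then $t^{\rho/2}b(t)$ does not tend to $0$.
\end{proof}

\section{Unbounded forces in higher dimensions}

Let $n\ge2$ and $\bT^n=\bR^n/\mathbb Z^n$. For $W\in C^\infty(\bT^n)$ put $X_W=v\cdot\na_y-\na W(y)\cdot\na_v$. Let $H^1_\gamma=\{g;\ g,\na g\in L^2(\gamma)\}$, and let $H^{-1}_\gamma$ be its dual with respect to $L^2(\gamma)$. We first show that an arbitrarily small periodic potential can suppress transport almost completely.

\begin{prop}\label{cell}
For any $\ep\in\,]0,1]$ and $\delta>0$ there exist $W\in C^\infty(\bT^n)$ with $0\le W\le\ep$ and $\chi\in C_0^\infty(\bT^n\times\bR^n;\bR^n)$ such that
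\[
\|v+X_W\chi\|_{L^2(\bT^n;H^{-1}_\gamma)}\le\delta .
\]
\end{prop}

\begin{proof}
{\it Step 1: reflections.} Put $c=\sqrt{2\ep}$. For a unit vector $e$, let $O_ev=v-2(v\cdot e)e$. Let $K_e$ be the closed subspace of those $g\in L^2(\gamma)$ such that $g\circ O_e=g$ on $\{|v\cdot e|<c\}$.

Let $(e_i)$ be a dense sequence in the sphere and $g\in\bigcap_iK_{e_i}$. For every bounded function $\zeta$,
\[
\int g(v)\zeta(|v|)\one_{|v\cdot e|<c}\,(v\cdot e)e\,d\gamma=0 .
\]
This holds for $e=e_i$ by oddness, and for all $e$ by continuity. Integration in $e$ gives $\int g\,\zeta(|v|)\phi(|v|)v\,d\gamma=0$, where $\phi$ is continuous on $]0,\infty[$, and positive because $n\ge2$. Since $\zeta$ is arbitrary, $\int gv\,d\gamma=0$. The orthogonal projection of each coordinate of $v$ onto $\bigcap_{i\le N}K_{e_i}$ therefore tends to $0$ as $N\to\infty$. Fix $N$ such that
\be\label{small}
\Big|\int gv\,d\gamma\Big|\le\f\delta{2\sqrt n}\|g\|_{L^2(\gamma)}\qquad\text{for all }g\in\bigcap_{i\le N}K_{e_i}.
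\ee

{\it Step 2: thin walls.} Choose closed flat discs $D_1,\dots,D_N$ of dimension $n-1$, lying in disjoint closed balls inside $]0,1[^n$, with $D_i$ orthogonal to $e_i$. Denote their centers by $y_i$ and their common radius by $r$. Their complement in $\bT^n$ is connected.

Let $\phi_0$ be smooth, even and supported in $[-1,1]$, with $\phi_0(0)=1$ and $\phi_0'<0$ on $]0,1[$. Let $\zeta_k$ be smooth with values in $[0,1]$, equal to $1$ on $[0,r-\f1k]$ and to $0$ on $[r,\infty[$. For large $k$ put
\[
W_k(y)=\ep\sum_{i=1}^N\phi_0\big(k(y-y_i)\cdot e_i\big)\,\zeta_k\big(|y-y_i-((y-y_i)\cdot e_i)e_i|\big)
\]
on the unit cube, extended periodically. Then $0\le W_k\le\ep$ and $W_k\to0$ almost everywhere. Let $\Phi_k^\tau$ be the flow of $X_{W_k}$.

Define a billiard flow $\Phi^\tau$ as follows. Motion is free outside the discs. At $D_i$ the velocity becomes $O_{e_i}v$ if $|v\cdot e_i|<c$, and is unchanged if $|v\cdot e_i|>c$. Only finitely many transversal hits occur in finite time, since the lifted discs are flat and uniformly separated.

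For $\tau>0$, let $\vG_\tau$ be the set of $(y,v)$ whose trajectory on $[0,\tau]$ meets the discs only at times in $]0,\tau[$, transversally, off their rims, and with $|v\cdot e_i|\ne c$. This set is open. Unfolding each finite sequence of reflections shows that its complement lies in a countable union of hypersurfaces, so $\vG_\tau$ has full measure. Near each point of $\vG_\tau$,
\be\label{affine}
\Phi^\tau(y,v)=(O(y+\tau v)+y_0,\ Ov)
\ee
with $O$ orthogonal and $y_0$ constant. By reversibility $\Phi^\tau$ is bijective modulo null sets. It preserves both $dydv$ and $dyd\gamma$.

Away from the rims, motion inside a wall of $W_k$ splits into free tangential motion and one-dimensional normal motion. A particle with $|v\cdot e_i|\ne0,c$ leaves the wall after a time $O(1/k)$. It is reflected if $\f12(v\cdot e_i)^2<\ep$, and otherwise transmitted with its original velocity. Hence $\Phi_k^\tau\to\Phi^\tau$ pointwise on $\vG_\tau$.

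{\it Step 3: invariant functions.} Suppose that no $W_k$ has the required property. Along a subsequence, some fixed coordinate $v_l$ is then at distance at least $\delta/\sqrt n$ from $X_{W_k}C_0^\infty$ in $L^2(\bT^n;H^{-1}_\gamma)$. By duality there are $\tilde\psi_k$ in the unit ball of $L^2(\bT^n;H^1_\gamma)$ which annihilate $X_{W_k}C_0^\infty$ and satisfy $\int v_l\tilde\psi_k\,dyd\gamma\ge\delta/\sqrt n$.

The measure $e^{-W_k}dyd\gamma$ is invariant under $\Phi^\tau_k$. Hence $\psi_k=e^{W_k}\tilde\psi_k$ satisfies $X_{W_k}\psi_k=0$, that is, $\psi_k\circ\Phi_k^\tau=\psi_k$. Along a further subsequence, $\psi_k$ and $\tilde\psi_k$ have a common weak limit $\psi$, with
\be\label{big}
\|\psi\|_{L^2(\bT^n;H^1_\gamma)}\le1,\qquad\int v_l\psi\,dyd\gamma\ge\delta/\sqrt n .
\ee
If $u$ is continuous with compact support, then $u\circ\Phi_k^\tau\to u\circ\Phi^\tau$ boundedly almost everywhere, with supports in a fixed compact set. Passing to the limit in $\int\psi_k(u\circ\Phi_k^\tau-u)\,dydv=0$, we get $\psi\circ\Phi^\tau=\psi$.

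By \eqref{affine}, locally on $\vG_\tau$ and in the sense of distributions,
\[
(\na_v-\tau\na_y)\psi=O^T(\na_v\psi)\circ\Phi^\tau .
\]
So $\na_y\psi$ is a function on $\vG_\tau$, with norm at most $2/\tau$ in $L^2(dyd\gamma)$. The sets $\vG_\tau$ cover $\Omega=(\bT^n\setminus\bigcup D_i)\times\bR^n$, hence $\na_y\psi\in L^2_{\rm loc}(\Omega)$. Each $\vG_\tau$ has full measure, so letting $\tau\to\infty$ gives $\na_y\psi=0$ in $\Omega$. By connectedness, $\psi=g(v)$.

Invariance along short trajectories which are reflected once at $D_i$ now shows that $g\in K_{e_i}$ for $i\le N$. Then \eqref{big} contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Choose $t_0<t_1<\cdots\to\infty$, with $t_0\ge1$, such that $\beta(t)\le e^{-k}$ for $t\ge t_{k-1}$. For $k\ge1$, let $\phi_k\in C_0^\infty(\bR^n;[0,1])$ equal $1$ for $|x|\le k+\f13$ and $0$ for $|x|\ge k+\f23$. Let $\zeta_k\in C_0^\infty(\{k<|x|<k+1\};[0,1])$ equal $1$ near $\operatorname{supp}\na\phi_k$.

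Let $W_k,\chi_k$ now denote the functions given by Proposition \ref{cell} for $\ep=\min(1,\min_{|x|\le k+1}V_0)$ and $\delta=\delta_k$. For $0<\ell_k\le1$ put
\[
V(x)=\sum_{k\ge1}\zeta_k(x)W_k(x/\ell_k),\qquad\psi_k=\phi_k(x)+\ell_k\,\chi_k(x/\ell_k,v)\cdot\na\phi_k(x).
\]
Then $V$ is smooth, $0\le V\le\min(1,V_0)$, and
\[
X\psi_k=(v+X_{W_k}\chi_k)(x/\ell_k,v)\cdot\na\phi_k+\ell_k\,\chi_k(x/\ell_k,v)\cdot(\na^2\phi_k)v .
\]
By periodicity, the first term has norm at most $C_k\delta_k$ in $L^2(\bR^n;H^{-1}_\gamma)$, where $C_k$ depends only on $\phi_k$. Given $\eta_k>0$, we can therefore choose $\delta_k$ and then $\ell_k$ so small that
\[
\|X\psi_k\|_{L^2(\bR^n;H^{-1}_\gamma)}+\|\na_v\psi_k\|+\|\psi_k-\phi_k\|\le\eta_k .
\]
The choices for different $k$ are independent of each other.

Apply \eqref{weak} and \eqref{energy} to $h=S(t)\phi_k$. For $t\le t_k$ we obtain
\[
\Big|\int h(t)\phi_k\,d\mu-\|\phi_k\|^2\Big|\le C\eta_kt_k\|\phi_k\| ,
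\]
with an absolute constant $C$. Since $\|\phi_k\|$ is bounded below by a constant depending only on $n$, the right-hand side is at most $\f12\|\phi_k\|^2$ if $\eta_k$ is small. As $\phi_k$ is supported in $|x|\le k+1$, it follows that for $t_{k-1}\le t\le t_k$ and $s\ge0$,
\[
\beta(t)^{-1}\|e^{-tP}\|_{\vL^{2,s}\to\vL^{2,-s}}\ge\tfrac12e^k\w{k+1}^{-2s}.
\]
The right-hand side tends to infinity with $k$.
\end{proof}

\end{document}
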